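# A short proof of convergence in a model with endogenous positional concerns

Claude

*Autonomous unpublished manuscript*

## Abstract

Borissov and Hashimzade showed that an economy in which envy increases with wealth inequality has two long-run regimes. If initial envy is below a threshold, wealth is equalised in the limit. If it is above the threshold, the initially richest dynasties own everything after finitely many generations. We give a short, self-contained proof of their theorem in full. Summing the bequest rule twice, over all households and over those who save, bounds the factor by which gaps in relative wealth are multiplied in each period. Both regimes, and the savings rate in each, follow from these two bounds.

**JEL classification** C62, D31, D91, E21

# 1 Introduction

Since Veblen (1899) and Duesenberry (1949), economists have asked how comparisons with others affect saving. A household that tries to match the consumption of richer neighbours has less to leave to its children. If comparisons matter more where wealth is more unequal, inequality can feed on itself.

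Borissov and Hashimzade (2021), henceforth BH, formalise this feedback in a growth model with bequests and taxes. Their main result, Theorem 2, describes the equilibrium path under a constant fiscal policy and identifies the level of initial envy that separates equalisation from polarisation. The difficulty lies in the non-negativity of bequests. Aggregate saving depends on which dynasties are constrained, the constrained set depends on aggregate saving, and both change with the degree of envy.

In this paper we prove the theorem without solving for the constrained set or the savings rate during the transition to polarisation. Measure wealth relative to the mean. Between two dynasties that leave bequests, the gap in relative wealth is multiplied in period $t$ by a common factor $a_t$. We show that

$$(1-\theta_t)+\theta_t\lambda_t\;\le\;a_t\;\le\;\lambda_t ,$$

where $\lambda_t-1$ is a positive multiple of the excess of envy over the threshold, and the weight $\theta_t\in(0,1]$ equals one exactly when everybody saves. If $\lambda_t<1$, the bounds are compatible only when everybody saves, and then gaps contract. If $\lambda_t>1$, gaps between savers expand. Since relative wealth is bounded, all but the richest must eventually stop saving.

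# 2 Related Literature

The model and the theorem are due to BH, who build on Borissov (2016), where positional concerns have fixed strength. Borissov and Kalk (2020) study a related economy with public debt. From BH's argument we keep the formula for the optimal bequest and the idea that envy moves monotonically away from its threshold. The two-sided bound above replaces the rest, as explained in Section 5.2.[^1]

Two further ingredients are classical. The use of an affine saving rule to follow relative wealth goes back to Stiglitz (1969), and Chatterjee (1994) ranks wealth distributions along a growth path by their Lorenz curves. Our Lemma 2 is an instance of the single-crossing test for Lorenz dominance, familiar from the theory of progressive taxation (Fellman, 1976; Jakobsson, 1976). We prove it directly, and no result from the works cited is used without proof.

[^1]: Numbering and comparisons refer to the 2021 preprint of BH. We have not examined the proofs in its journal version or in Borissov (2016), and we know of no later simplification.

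# 3 The Model

We recall the economy of BH with constant tax rates, which is the setting of their theorem.

## 3.1 Firms

Output per worker is $k_t^\alpha$, where $0<\alpha<1$ and $k_t$ is capital per worker. Capital lasts one period, and competitive factor prices are

$$1+r_t=\alpha k_t^{\alpha-1},\qquad w_t=(1-\alpha)k_t^\alpha .$$

## 3.2 Government

Wages and gross capital income are taxed at rates $\tau^w,\tau^s\in[0,1)$. The revenue, a share $\phi=\alpha\tau^s+(1-\alpha)\tau^w$ of output, pays for public consumption. Put

$$\nu:=\frac{1-\tau^s}{1-\tau^w},\qquad \eta:=\frac{1-\alpha}{\alpha\nu},\qquad R_t:=(1-\tau^s)(1+r_t).$$

In the notation of BH, $\eta=\xi/\nu$. The after-tax wage is $\eta R_tk_t$, and mean disposable income is

$$(1+\eta)R_tk_t=(1-\phi)k_t^\alpha. \tag{1}$$

## 3.3 Households

There are $N$ dynasties, each with one member alive in each period. The period $t$ member of dynasty $j$ inherits $s_{t-1}^j\ge0$, supplies one unit of labour, and has disposable income

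$$I_t^j=R_t(\eta k_t+s_{t-1}^j).$$

Taking aggregates as given, she chooses consumption $c\ge0$ and a bequest $s\ge0$, with $c+s=I_t^j$, to maximise

$$\ln\bigl(c+\gamma_t(c-\bar c_t)\bigr)+\delta\ln\bigl(R_{t+1}(\eta k_{t+1}+s)\bigr). \tag{2}$$

Here $\bar c_t$ is mean consumption, $\delta>0$ is the weight on the heir's income, and $\gamma_t=\gamma(s_{t-1}^1,\dots,s_{t-1}^N)$ is the degree of envy.

**Assumption 1.** The function $\gamma:\mathbb R_+^N\setminus\{0\}\to\mathbb R_+$ is continuous, symmetric and homogeneous of degree zero. If, for every $n$, the $n$ richest dynasties hold at least as large a share of wealth under $s$ as under $s'$, then $\gamma(s)\ge\gamma(s')$.

BH also require strict inequality when some share is strictly larger. We do not need this.

# 4 Equilibria

**Definition 1** *Fix non-negative initial bequests $(s_{-1}^j)_{j=1}^N$ with mean $k_0>0$. An equilibrium path is a sequence $\{(c_t^j,s_t^j)_{j=1}^N,k_{t+1}\}_{t\ge0}$ in which every $(c_t^j,s_t^j)$ maximises (2) subject to the budget constraint, with $\bar c_t=\frac1N\sum_jc_t^j$ and $k_{t+1}=\frac1N\sum_js_t^j>0$.*

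Up to an additive constant, (2) is the strictly concave function

$$\ln\Bigl(I_t^j-\frac{\gamma_t}{1+\gamma_t}\bar c_t-s\Bigr)+\delta\ln(\eta k_{t+1}+s).$$

A maximiser exists exactly when $I_t^j>\frac{\gamma_t}{1+\gamma_t}\bar c_t$, and the constraint $c\ge0$ is then slack. Writing $[y]_+=\max\{y,0\}$, the first-order condition gives

$$s_t^j=\frac1{1+\delta}\Bigl[\delta\Bigl(I_t^j-\frac{\gamma_t}{1+\gamma_t}\bar c_t\Bigr)-\eta k_{t+1}\Bigr]_+ . \tag{3}$$

Averaging the budget constraints gives

$$\bar c_t+k_{t+1}=(1+\eta)R_tk_t. \tag{4}$$

## 4.1 Existence and uniqueness

The convergence theorem concerns a given equilibrium path, so its proof needs no existence result. For completeness we include the constant-policy case of BH's existence theorem. Its hypothesis follows from their standing bound on envy.

**Proposition 1** *If $\gamma(\cdot)<\widehat\gamma:=\eta(1+\delta+\eta)/(1+\eta)$ everywhere, then exactly one equilibrium path starts from each initial distribution.*

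Proofs are collected in the Appendix.

## 4.2 Steady state

BH describe the long run through the savings rate

$$s(\gamma,m,\nu):=\frac{1-\phi}{1+\eta}\cdot\frac{\delta\,[1+m\eta+\gamma(1-m)]}{(1+\delta+m\eta)(1+\gamma)-m\delta\gamma}, \tag{5}$$

where $m\in(0,1]$ is the population share of the rich. The associated capital stock and the envy threshold are

$$k(\gamma,m,\nu):=s(\gamma,m,\nu)^{1/(1-\alpha)},\qquad \gamma^*=\gamma^*(\nu):=\frac{\delta\eta}{1+\eta}.$$

Let $\Gamma_n$ be the degree of envy when $n$ dynasties share all wealth equally.

The square bracket in (5) equals $D:=m(1+\eta)+(1-m)(1+\gamma)$, and the denominator below it equals $(1+\delta)D+m(1+\eta)(\gamma-\gamma^*)$. Hence

$$s(\gamma,m,\nu)=\frac{1-\phi}{1+\eta}\cdot\frac{\delta}{1+\delta+\theta(\gamma,m)(\gamma-\gamma^*)},\qquad \theta(\gamma,m):=\frac{m(1+\eta)}{D}. \tag{6}$$

Note that $\theta\le1$, with equality exactly when $m=1$. Also $\theta\ge m/(1+\gamma)$, because $D\le(1+\eta)(1+\gamma)$.

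## 4.3 Equilibrium Dynamics of Wealth Distribution

Label the dynasties so that $s_{-1}^1\ge\dots\ge s_{-1}^N$, and let $L$ be the number tied for first place. Call dynasty $j$ a *saver* in period $t$ if $s_t^j>0$, and let $M(t)$ count the savers.

**Theorem 1 (BH, Theorem 2)** *The following statements hold on every equilibrium path.*

*1) Suppose $\gamma_0<\gamma^*$. Then for all $t\ge0$,*

$$M(t)=N,\qquad k_{t+1}=s(\gamma_t,1,\nu)k_t^\alpha .$$

*As $t\to\infty$, we have $s_{t-1}^j/k_t\to1$ for every $j$, $\gamma_t\to\Gamma_N$, and $k_t\to k(\Gamma_N,1,\nu)$.*

*2) Suppose $\gamma_0>\gamma^*$. Then $M(t)$ is non-increasing, and there is a date $T$ such that for all $t>T$,*

$$M(t)=L,\qquad k_{t+1}=s(\Gamma_L,L/N,\nu)k_t^\alpha,\qquad \frac{s_{t-1}^j}{k_t}=\begin{cases}N/L,&j\le L,\\[2pt] 0,&j>L.\end{cases}$$

*As $t\to\infty$, we have $k_t\to k(\Gamma_L,L/N,\nu)$.*

# 5 Discussion

## 5.1 Path dependence

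The proof also shows how quickly initial conditions take effect. Below the threshold, deviations of relative wealth from one are multiplied in each generation by at most $1-(\gamma^*-\gamma_0)/(1+\delta)$. Above it, if $L<N$, one can take

$$T=\left\lfloor\frac{\ln\bigl(Nk_0/(s_{-1}^1-s_{-1}^{L+1})\bigr)}{\ln(1+\varepsilon)}\right\rfloor,\qquad \varepsilon:=\frac{\gamma_0-\gamma^*}{N(1+\delta)(1+\gamma_0)}. \tag{7}$$

In the remaining case, $\gamma_0=\gamma^*$, relations (8) and (9) below give $a_t=1$ and $b_t=0$ by induction. Wealth shares then never change.

## 5.2 The role of the two bounds

BH's proof starts from three claims about aggregate saving and the number of savers, for whose proofs the reader is referred to analogous arguments in Borissov (2016). It then uses a sign equivalence involving the savings rate and two lemmas on wealth ratios and envy. Polarisation is obtained by contradiction, after passing to the limit in envy, the number of savers, the capital stock and individual bequests.

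Here Lemma 1 does the work of the three claims and the sign equivalence. It applies in both regimes and in every period, including those in which some dynasties stop saving. Its lower bound makes gaps grow geometrically, so polarisation requires no passage to the limit.

# 6 Conclusion

Both halves of the Borissov–Hashimzade theorem follow from one estimate on the slope of the bequest rule. The slope is below one when envy is below the threshold and above one when envy is above it. The response of envy to inequality keeps the slope away from one, and the long-run distribution follows.

# Appendix

We first rewrite (3) in terms of relative wealth $x_t^j:=s_{t-1}^j/k_t$, which is non-negative and has mean one. Let

$$a_t:=\frac{\delta}{1+\delta}\frac{R_tk_t}{k_{t+1}},\qquad \lambda_t:=1+\frac{\gamma_t-\gamma^*}{1+\delta},\qquad h_t:=\frac{1+\eta}{1+\gamma_t}.$$

All three are positive, since $\gamma^*<\delta$. By (4), $I_t^j=\bar c_t+k_{t+1}+R_tk_t(x_t^j-1)$. Substituting this into (3) and dividing by $k_{t+1}$, we get

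$$x_{t+1}^j=\Bigl[1+a_t(x_t^j-1)+\frac{\delta\bar c_t/k_{t+1}-(1+\eta)(1+\gamma_t)}{(1+\delta)(1+\gamma_t)}\Bigr]_+ .$$

By (4) again, $\delta\bar c_t/k_{t+1}=(1+\eta)(1+\delta)a_t-\delta$. Since $\delta=(1+\eta)(\delta-\gamma^*)$, the numerator above is $(1+\eta)(1+\delta)(a_t-\lambda_t)$. Thus

$$x_{t+1}^j=[a_tx_t^j+b_t]_+,\qquad b_t:=1-a_t+h_t(a_t-\lambda_t). \tag{8}$$

The same non-decreasing map acts on every dynasty, so $x_t^1=\dots=x_t^L\ge\dots\ge x_t^N$ for all $t$.

**Lemma 1** *Let $m_t=M(t)/N$ and $\theta_t=\theta(\gamma_t,m_t)$. Then*

$$(1-\theta_t)+\theta_t\lambda_t\le a_t\le\lambda_t. \tag{9}$$

*If the savers of period $t$ hold all the wealth inherited in that period, then $k_{t+1}=s(\gamma_t,m_t,\nu)k_t^\alpha$.*

**Proof.** Sum (8) over all dynasties and divide by $N$. Since $[y]_+\ge y$, we get $1\ge a_t+b_t$, that is, $a_t\le\lambda_t$.

Now sum (8) over the savers only and divide by $N$. This gives $1=a_t\omega+m_tb_t$, where $\omega\le1$ is their share of inherited wealth. Hence

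$$0\le a_t+m_tb_t-1=(1-m_t)(a_t-1)+m_th_t(a_t-\lambda_t).$$

As $\theta_t=m_th_t/(1-m_t+m_th_t)$, this is the lower bound in (9).

If $\omega=1$, that bound is an equality, so $(1+\delta)a_t=1+\delta+\theta_t(\gamma_t-\gamma^*)$. The definition of $a_t$, together with (1) and (6), then gives the formula for $k_{t+1}$. □

**Lemma 2** *If $a_t>1$, then $\gamma_{t+1}\ge\gamma_t$. If $a_t<1$, then $\gamma_{t+1}\le\gamma_t$.*

**Proof.** By (8), $x_{t+1}^j>x_t^j$ if and only if $(a_t-1)x_t^j+b_t>0$. So the dynasties that gain come first in the ranking if $a_t>1$, and last if $a_t<1$. Gains and losses add up to zero. Therefore the partial sums $\sum_{j\le n}(x_{t+1}^j-x_t^j)$ are all non-negative in the first case and all non-positive in the second. Now apply Assumption 1. □

**Proof of Theorem 1.** 1) If $\gamma_t<\gamma^*$, then $\lambda_t<1$, and (9) forces $\theta_t=1$. Thus $M(t)=N$ and $a_t=\lambda_t<1$, and Lemma 2 gives $\gamma_{t+1}\le\gamma_t$. By induction these statements hold for all $t$. Lemma 1 gives $k_{t+1}=s(\gamma_t,1,\nu)k_t^\alpha$, and (8) becomes

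$$x_{t+1}^j-1=\lambda_t(x_t^j-1),\qquad 0<\lambda_t\le\lambda_0<1 .$$

Hence $x_t^j\to1$, and $\gamma_t\to\Gamma_N$ by homogeneity and continuity.

2) If $\gamma_t>\gamma^*$, then (9) gives $1<a_t\le\lambda_t$. Thus $b_t<0$, and Lemma 2 gives $\gamma_{t+1}\ge\gamma_t$. By induction these statements hold for all $t$. Since $b_t<0$, a dynasty that inherits nothing leaves nothing, so $M(t)$ is non-increasing. By (9),

$$a_t-1\ge\theta_t(\lambda_t-1)\ge\frac{\gamma_t-\gamma^*}{N(1+\delta)(1+\gamma_t)}\ge\frac{\gamma_0-\gamma^*}{N(1+\delta)(1+\gamma_0)}=\varepsilon>0 .$$

Suppose $j>L$ and $x_t^j>0$. Then dynasties $1$ and $j$ were savers in all periods before $t$, so (8) gives

$$N\ge x_t^1-x_t^j=a_0\cdots a_{t-1}\,(x_0^1-x_0^j)\ge(1+\varepsilon)^t(x_0^1-x_0^{L+1}).$$

This forces $t\le T$, with $T$ as in (7). (If $L=N$, there is no such $j$, and we take $T=0$.) For every $t>T$, therefore, the first $L$ dynasties share all wealth equally. So $\gamma_t=\Gamma_L$ and $M(t)=L$, and Lemma 1 gives $k_{t+1}=s(\Gamma_L,L/N,\nu)k_t^\alpha$.

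In both cases $k_{t+1}=\sigma_tk_t^\alpha$ with $\sigma_t>0$ and $\sigma_t\to\sigma>0$, where $\sigma$ is $s(\Gamma_N,1,\nu)$ or $s(\Gamma_L,L/N,\nu)$ respectively. By dominated convergence,

$$\ln k_t=\alpha^t\ln k_0+\sum_{i=0}^{t-1}\alpha^i\ln\sigma_{t-1-i}\;\longrightarrow\;\frac{\ln\sigma}{1-\alpha},$$

which gives the stated limits of $k_t$. □

**Proof of Proposition 1.** It suffices to treat one period, with inherited wealth given. A trial value $a>0$ of $a_t$ determines $k_{t+1}$, then $\bar c_t$ by (4), and then bequests by (3). By the calculation leading to (8), these bequests have mean $k_{t+1}$ exactly when

$$F(a):=\frac1N\sum_j\bigl[1+a(x_t^j-1)+h_t(a-\lambda_t)\bigr]_+=1 .$$

The function $F$ is continuous and convex, and $F(0)<1\le F(\lambda_t)$. So there is exactly one positive root, and it satisfies $a\le\lambda_t$. This proves uniqueness.

It remains to check that the root gives optimal choices. Since $\gamma_t<\widehat\gamma=\eta+\gamma^*$, we have $(1+\delta)a<1+\delta+\eta$, and so

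$$\bar c_t<\Bigl(1+\eta-\frac{\delta}{1+\delta+\eta}\Bigr)R_tk_t=\frac{1+\widehat\gamma}{\widehat\gamma}\,\eta R_tk_t .$$

Hence $\frac{\gamma_t}{1+\gamma_t}\bar c_t<\eta R_tk_t\le I_t^j$ for every $j$. By (3), each $c_t^j:=I_t^j-s_t^j$ then exceeds $\frac{\gamma_t}{1+\gamma_t}\bar c_t$. The $c_t^j$ have mean $\bar c_t$, so $\bar c_t>0$ and all of them are positive. Thus (3) solves each household's problem. □
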